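\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\EBB}{\mathrm{EBB}}
\newcommand{\gB}{\mathfrak B}

\begin{document}
\parindent 0pt
\parskip 3pt

\title{An elementary super black box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah's super black box predicts small submodels of a relational model on a regular cardinal $\lambda$. He asked whether it can predict elementary submodels. We show that it can whenever $2^\mu\le\lambda<\mu^{+\omega}$, on every regular cofinality $\kappa<\mu$ other than $\cf(\mu)$. In particular $\clubsuit$ holds at these cardinals. For instance, $2^{\aleph_1}\le\aleph_n$ implies $\clubsuit$ on the ordinals of countable cofinality below $\aleph_n$.

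This extends Shelah's theorem that $2^\mu=\mu^+$ implies diamond to every finite gap. The main step is a theorem of ZFC: for uncountable $\mu$ and $1\le n<\omega$, the supremum function is one-to-one on some stationary subset of $[\mu^{+n}]^\mu$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}

\S0 \quad Introduction.
\begin{quote}
[We recall the problem, state the results and compare them with earlier work.]
\end{quote}

\S1 \quad A weak square at the critical cofinality.
\begin{quote}
[For regular $\nu\ge\aleph_2$ we find, in ZFC, stationarily many $\beta\in S^{\nu^+}_\nu$ such that many members of the filtration of $\beta$ can be read off from their suprema (Claim \ref{main}).]
\end{quote}

\S2 \quad Upgrading to finite successors.
\begin{quote}
[Applying \S1 repeatedly, we attach to each $\delta<\mu^{+n}$ one set of cardinality at most $\mu$, so that every algebra has one of these sets as a subalgebra (Claim \ref{skinny}).]
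\end{quote}

\S3 \quad The elementary black box when $2^\mu\le\lambda$.
\begin{quote}
[Having located the elementary submodels, we predict their structure (Claim \ref{box}).]
\end{quote}

\S4 \quad Limitations.
\begin{quote}
[The assumption $2^\mu\le\lambda$ is necessary, and $\lambda<\mu^{+\omega}$ cannot simply be omitted. We list what is left open.]
\end{quote}

\section{Introduction}

In a construction from $\diamondsuit_\lambda$ one predicts, at stationarily many stages, an elementary submodel of whatever structure has to be defeated. At $\lambda=\mu^+$ this needs $2^\mu=\mu^+$. Conversely, by Shelah \cite{Sh:922}, for uncountable $\mu$ the equation $2^\mu=\mu^+$ gives $\diamondsuit(S)$ for every stationary $S\subseteq\mu^+$ consisting of ordinals of cofinality other than $\cf(\mu)$.

The super black box, or middle diamond, of \cite{Sh:775} needs no instance of GCH. For many regular $\kappa<\lambda$ it provides small relational models $M_\delta$, for $\delta<\lambda$ of cofinality $\kappa$, with $M_\delta$ cofinal in $\delta$. Every model $M$ on $\lambda$ in the same vocabulary then has $M_\delta$ as a submodel for stationarily many $\delta$. The range of $\kappa$ was recently enlarged in \cite{Sh:1268}. In all these results, what is predicted is a colouring with few colours. To obtain $M_\delta\prec M$ one has to predict Skolem functions, whose values range over all of $\lambda$. Whether this can be done was asked in \cite[\S0]{Sh:775}, and Carvalho, Inamdar and Rinot \cite[\S2.1]{CIR} single it out as one of the key open problems of the area. The principle in question is the following.

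\begin{definition}\label{ebb}
Let $\kappa\le\chi<\lambda$, with $\kappa$ and $\lambda$ regular. The \emph{elementary super black box} $\EBB(\lambda,\kappa,\chi)$ says that for every vocabulary $\tau$ of cardinality $\le\chi$, function symbols allowed, there is $\langle M_\delta:\delta\in S^\lambda_\kappa\rangle$ such that:
\begin{enumerate}
\item[(a)] $M_\delta$ is a $\tau$-model of cardinality $\le\chi$ whose universe is an unbounded subset of $\delta$;
\item[(b)] for every $\tau$-model $M$ with universe $\lambda$, the set $\{\delta\in S^\lambda_\kappa:M_\delta\prec M\}$ is stationary.
\end{enumerate}
\end{definition}

\begin{theorem}\label{A}
Assume $\kappa=\cf(\kappa)<\mu<\lambda<\mu^{+\omega}$ and $\kappa\ne\cf(\mu)$. Then
\[
\EBB(\lambda,\kappa,\mu)\quad\Longleftrightarrow\quad 2^\mu\le\lambda .
\]
When these hold, so does $\EBB(\lambda,\kappa,\chi)$ for every $\chi\in[\kappa,\mu]$.
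\end{theorem}

For $\lambda=\mu^+$ this is the theorem of \cite{Sh:922}, for the set $S^\lambda_\kappa$. For larger $\lambda$ the hypothesis is compatible with $2^{<\lambda}>\lambda$, and then $\diamondsuit_\lambda$ fails. Theorem \ref{A} also applies in the models of \cite{Me}, where GCH fails everywhere with a fixed finite gap.

Recall Ostaszewski's principle $\clubsuit(S)$ from \cite{Os}. It asserts that there are unbounded sets $L_\delta\subseteq\delta$, for $\delta\in S$, such that every unbounded subset of $\sup(S)$ includes $L_\delta$ for stationarily many $\delta$.

\begin{conclusion}\label{C}
1) Assume $\kappa=\cf(\kappa)<\mu$, $\kappa\ne\cf(\mu)$ and $2^\mu\le\lambda<\mu^{+\omega}$. Then $\clubsuit(S^\lambda_\kappa)$ holds. Moreover, there are cofinal $C_\delta\subseteq\delta$ of order type $\kappa$ and $f_\delta\colon C_\delta\to\delta$, for $\delta\in S^\lambda_\kappa$, such that every $f\colon\lambda\to\lambda$ extends stationarily many $f_\delta$.

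2) If $2^{\aleph_1}\le\aleph_n$, where $n<\omega$, then $\EBB(\aleph_n,\aleph_0,\aleph_0)$ and $\clubsuit(S^{\aleph_n}_{\aleph_0})$ hold.

3) If $\aleph_\omega$ is a strong limit and $\aleph_0\le\kappa\le\chi<\aleph_\omega$, then $\EBB(\aleph_n,\kappa,\chi)$ holds for all large enough $n<\omega$.

4) If $\clubsuit(\lambda)$ fails for every regular uncountable $\lambda$, then $2^\mu>\mu^{+\omega}$ for every uncountable $\mu$.
\end{conclusion}

The closest earlier results under hypotheses of this kind are in \cite{CIR}. Theorem B there assumes $2^{2^{2^\mu}}<\mu^{+\omega}$ and obtains an $\omega$-bounded ladder system whose space is not countably metacompact. Theorem D there assumes that $\aleph_\omega$ is a strong limit and obtains monochromatic ladders for colourings of $n$-tuples by a small number of colours.

The new part of the proof uses no cardinal arithmetic.

\begin{theorem}\label{B}
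Assume $\kappa=\cf(\kappa)<\mu<\lambda<\mu^{+\omega}$. Then there is a stationary subset of $[\lambda]^\mu$ on which $N\mapsto\sup(N)$ is one-to-one and takes values in $S^\lambda_\kappa$.
\end{theorem}

Stationary sets with few members for each supremum were studied in \cite{KLY} and \cite{MSU}, in connection with diamond and square principles. The natural way to build one, from $\nu$ to $\nu^+$, uses a partial square on a stationary subset of $S^{\nu^+}_\nu$. Partial squares exist on $S^{\nu^+}_{<\nu}$ by \cite[\S4]{Sh:351}, and they are used for upgrading in \cite[\S2]{Sh:775}. On $S^{\nu^+}_\nu$ they need not exist, by \cite{KS}. In \S1 we prove a substitute in ZFC.

Two ideas are borrowed. In \S1, repeatedly replacing $\alpha$ by $\sup(E\cap\alpha)$ for smaller and smaller clubs $E$ is Shelah's method for club guessing \cite[III]{Sh:g}. In \S3, coding all the counterexamples together and then shrinking a set of codes is the method of \cite{Sh:922}, which goes back to Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$ \cite[II.7.14]{Ku}.

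We do not prove that ZFC alone gives some $\lambda$ with an elementary black box. After Theorem \ref{A}, a counterexample would need an infinite gap at every uncountable cardinal. Such cardinal arithmetic is consistent, by Foreman and Woodin \cite{FW}.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The implication from left to right in Theorem \ref{A} is Claim \ref{nec}, and the converse is Claim \ref{box}. To pass from $\mu$ to $\chi$, replace each $M_\delta$ by an elementary submodel of cardinality $\le\chi$ which is still unbounded in $\delta$.

For Theorem \ref{B}, take $\bar N$ from Claim \ref{skinny} and keep those $N_\delta$ which have cardinality $\mu$ and supremum $\delta$. Every club of $[\lambda]^\mu$ contains all the sets of cardinality $\mu$ which include $\mu$ and are closed under a suitable algebra. So the resulting family is stationary.
\end{proof}

\begin{proof}[Proof of Conclusion \ref{C}]
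1) Use the vocabulary $\{<,P\}$. If $X\subseteq\lambda$ is unbounded and $M_\delta\prec(\lambda,<,X)$, then $P^{M_\delta}$ is a subset of $X$ which is unbounded in $\delta$. So let $L_\delta$ be a cofinal subset of $P^{M_\delta}$ of order type $\kappa$ whenever $P^{M_\delta}$ is unbounded in $\delta$, and arbitrary otherwise. For the second statement use one unary function symbol, and restrict its interpretation in $M_\delta$ to a cofinal set of order type $\kappa$.

2), 3) Take $\mu=\aleph_1$ and $\mu=\chi^+$ respectively.

4) For uncountable $\mu$, one of $\aleph_0,\aleph_1$ is smaller than $\mu$ and different from $\cf(\mu)$. So $2^\mu\ge\mu^{+\omega}$ by part (1), and equality is excluded by K\"onig's theorem.
\end{proof}

\begin{notation}
1) $\kappa,\lambda,\mu,\nu,\sigma,\chi$ are infinite cardinals, and $S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$.

2) A \emph{$\mu$-algebra} $\gB$ on a set $X$ is a family of at most $\mu$ finitary functions on $X$, and $\cl_\gB(Y)$ is the closure of $Y$ under them. When a function is described only for some arguments, it is $0$ on the others.

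3) For each ordinal $\alpha$ under discussion, $e_\alpha$ is a fixed cofinal subset of $\alpha$ of order type $\cf(\alpha)$. In particular $e_0=\emptyset$ and $e_{\alpha+1}=\{\alpha\}$.
\end{notation}

\section{A weak square at the critical cofinality}

\begin{notation}\label{fil}
In this section $\kappa$ and $\nu$ are regular, $\kappa^+<\nu$, and $\lambda=\nu^+$. For $0<\alpha<\lambda$ fix a function $\pi_\alpha$ from $\nu$ onto $\alpha$. For $i<\nu$ let
\[
\alpha[i]=\{\pi_\alpha(\zeta):\zeta<i\},\qquad 0[i]=\emptyset .
\]
So $\langle\alpha[i]:i<\nu\rangle$ is an increasing continuous chain of sets of cardinality $<\nu$ with union $\alpha$.
\end{notation}

\begin{observation}\label{Dbeta}
For each $\beta\in[\nu,\lambda)$ there is a club $D_\beta\subseteq\nu$ of limit ordinals such that for $i\in D_\beta$:
\begin{enumerate}
\item[(a)] $\beta[i]\cap\nu=i$;
\item[(b)] $\beta[i]\cap\alpha=\alpha[i]$ for every $\alpha\in\beta[i]$.
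\end{enumerate}
\end{observation}

\begin{proof}
Two increasing continuous chains of length $\nu$, consisting of sets of cardinality $<\nu$ and having the same union, agree on a club. This gives (a). For each $\zeta<\nu$ it also gives a club on which the equality in (b) holds for $\alpha=\pi_\beta(\zeta)$. Take the diagonal intersection.
\end{proof}

\begin{definition}\label{cand}
1) A \emph{candidate} is a sequence $\bar x=\langle x_\delta:\delta\in S^\lambda_\kappa\rangle$ with $x_\delta\subseteq\delta$.

2) For a candidate $\bar x$ and $\beta\in S^\lambda_\nu$, let $Z(\bar x,\beta)$ be the set of $i\in S^\nu_\kappa$ such that $\delta=\sup(\beta[i])$ has cofinality $\kappa$ and $x_\delta=\beta[i]$.

3) Let $E\subseteq\lambda$ be a club with $0\in E$, and let $h\colon\lambda\to\nu$. The candidate $\bar x^{E,h}$ is defined by
\[
L^E_\delta=\{\sup(E\cap\alpha):\alpha\in e_\delta\},\qquad
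x^{E,h}_\delta=\bigcup_{\gamma\in L^E_\delta}\gamma[i^*],
\]
where $i^*=\sup\{h(\gamma):\gamma\in L^E_\delta\}$. Note that $i^*<\nu$.

4) For $t<\nu$ define $o_t\colon\lambda\to\nu$ by $o_t(\alpha)=\otp(\alpha[t])$.
\end{definition}

A partial square would, roughly, make $Z(\bar x,\beta)$ contain a club relative to $S^\nu_\kappa$. We get only a positive set, but for an ideal of our choice. That freedom is what lets us iterate in \S2.

\begin{claim}[Main claim]\label{main}
Assume:
\begin{enumerate}
\item[(a)] $J$ is an ideal on $\nu$ containing the nonstationary sets;
\item[(b)] $J$ is closed under unions of $\kappa^+$ sets;
\item[(c)] $S^\nu_\kappa\notin J$.
\end{enumerate}
Then for some candidate $\bar x$, the set $\{\beta\in S^\lambda_\nu:Z(\bar x,\beta)\notin J\}$ is stationary.
\end{claim}

\begin{proof}
Suppose not. For each candidate $\bar x$ choose a club $E(\bar x)\subseteq\lambda$, containing $0$, such that
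\[
\beta\in E(\bar x)\cap S^\lambda_\nu\ \Longrightarrow\ Z(\bar x,\beta)\in J .
\]
Let $\sigma=\kappa^+$, so $\kappa<\sigma<\nu$.

\underline{Stage A}: Iterating the counterexamples.

By induction on $\xi<\sigma$ we choose a club $E_\xi\subseteq\lambda$ containing $0$, sets $A^\xi_\alpha$ for $\alpha<\lambda$, and a function $s_\xi\colon\lambda\to\nu$, as follows.
\begin{enumerate}
\item[(i)] $E_0=\lambda$, and $E_\xi=\bigcap_{\zeta<\xi}E_\zeta$ for limit $\xi$.
\item[(ii)] $A^\xi_\alpha$ is the smallest set $A$ such that $\alpha\in A$ and, for every $\gamma\in A$,
\[
\{\sup(E_\zeta\cap\gamma):\zeta\le\xi\}\subseteq A
\qquad\text{and}\qquad
\bigl(\cf(\gamma)<\nu\Rightarrow e_\gamma\subseteq A\bigr).
\]
\item[(iii)] $A^\xi_\alpha\cap\alpha\subseteq\alpha[s_\xi(\alpha)]$.
\item[(iv)] If $\zeta<\xi$ and $\gamma\in A^\zeta_\alpha$, then $s_\zeta(\gamma)\le s_\xi(\alpha)$.
\item[(v)] $E_{\xi+1}=E_\xi\cap\bigcap\{E(\bar x^{E_\xi,h}):h\in H_\xi\}$, where $H_\xi=\{s_\xi\}\cup\{o_t:t<\nu\}$.
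\end{enumerate}
Since $\nu$ is regular and uncountable, $A^\xi_\alpha$ is a subset of $\alpha+1$ of cardinality $<\nu$. Hence every large enough value $s_\xi(\alpha)<\nu$ satisfies (iii) and (iv). In (v) we intersect only $\nu$ clubs of $\nu^+$. So the induction can be carried out. Both $A^\xi_\alpha$ and $s_\xi(\alpha)$ are non-decreasing in $\xi$, the latter by (iv) with $\gamma=\alpha$.

Let $E=\bigcap_{\xi<\sigma}E_\xi$. Let $\langle c(j):j<\nu\rangle$ list the first $\nu$ members of $E$ in increasing order, and let $\beta=\sup_{j<\nu}c(j)$. Then $c$ is continuous and $\beta\in E\cap S^\lambda_\nu$. By (v),
\begin{enumerate}
\item[$(*)_1$] $Z(\bar x^{E_\xi,h},\beta)\in J$ for all $\xi<\sigma$ and $h\in H_\xi$.
\end{enumerate}

\underline{Stage B}: Each $c(j')$ reaches its predecessors.
\begin{enumerate}
\item[$(*)_2$] If $j<j'<\nu$, then $c(j)\in A^\xi_{c(j')}$ for all large enough $\xi<\sigma$.
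\end{enumerate}
[Why? Let $A=\bigcup_{\xi<\sigma}A^\xi_{c(j')}$. It is enough to show that $c(j)\in A$. Let $\gamma$ be the least member of $A$ which is $\ge c(j)$. Then $\gamma\le c(j')$. Suppose that $\gamma>c(j)$.

For each $\xi<\sigma$ the ordinal $\sup(E_\xi\cap\gamma)$ belongs to $A$, and it lies in $[c(j),\gamma]$ because $c(j)\in E_\xi$. So it equals $\gamma$. Thus each $E_\xi\cap\gamma$ is a club of $\gamma$.

If $\cf(\gamma)=\nu$, then $E\cap\gamma$ is a club of $\gamma$, since $\sigma<\nu$. This is impossible, as $\otp(E\cap\gamma)\le j'<\nu$. So $\cf(\gamma)<\nu$ and $e_\gamma\subseteq A$. But $e_\gamma$ meets $[c(j),\gamma)$, contradicting the minimality of $\gamma$.]

\underline{Stage C}: Functions which grow along $c$.
\begin{enumerate}
\item[$(*)_3$] There are $h_\xi\in H_\xi$ for $\xi<\sigma$, pointwise non-decreasing in $\xi$, such that the function
\[
g\colon\nu\to\nu,\qquad g(j)=\sup_{\xi<\sigma}h_\xi(c(j)),
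\]
tends to $\nu$. That is, for every $j_0<\nu$ we have $g(j)>j_0$ for all large enough $j<\nu$.
\end{enumerate}
[Why? Let $t(j)=\sup_{\xi<\sigma}s_\xi(c(j))$, which is $<\nu$. If $j<j'$, then by $(*)_2$ and (iv) we have $s_\xi(c(j))\le s_{\xi+1}(c(j'))$ for all large enough $\xi$. So the function $t$ is non-decreasing.

If $t$ is unbounded in $\nu$, let $h_\xi=s_\xi$. Then $g=t$ is as required.

Otherwise let $t^*<\nu$ bound $t$. By $(*)_2$ and (iii), for every $j'<\nu$,
\[
\{c(j):j<j'\}\subseteq c(j')[t^*].
\]
Hence $o_{t^*}(c(j'))\ge j'$, and we may take $h_\xi=o_{t^*}$ for every $\xi$.]

\underline{Stage D}: The contradiction.

Let $D\subseteq D_\beta$ be a club of $\nu$ such that for each $i\in D$:
\begin{enumerate}
\item[$(\alpha)$] $\sup(\beta[i])=c(i)$;
\item[$(\beta)$] if $j<i$ then $c(j)\in\beta[i]$ and $g(j)<i$;
\item[$(\gamma)$] for each $j_0<i$ there is $j_1<i$ such that $g(j)>j_0$ whenever $j_1\le j<\nu$.
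\end{enumerate}
We show:
\begin{enumerate}
\item[$(*)_4$] If $i\in D\cap S^\nu_\kappa$, then $i\in Z(\bar x^{E_\xi,h_\xi},\beta)$ for some $\xi<\sigma$.
\end{enumerate}
[Why? Let $\delta=c(i)$, so $\cf(\delta)=\kappa$. For each $\alpha\in e_\delta$ the sequence $\langle\sup(E_\xi\cap\alpha):\xi<\sigma\rangle$ is non-increasing, hence eventually constant. Its eventual value belongs to every $E_\xi$, hence to $E$, and it lies between $\sup(E\cap\alpha)$ and $\alpha$. Now $|e_\delta|=\kappa<\sigma$ and $\sigma$ is regular. So there is a set $L$ such that $L^{E_\xi}_\delta=L$ for all large enough $\xi$, and $L$ is an unbounded subset of $E\cap\delta=\{c(j):j<i\}$.

Let $i_\xi=\sup\{h_\xi(\gamma):\gamma\in L\}$. The sequence $\langle i_\xi:\xi<\sigma\rangle$ is non-decreasing, and by $(\beta)$ and $(\gamma)$,
\[
\sup_{\xi<\sigma}i_\xi=\sup\{g(j):c(j)\in L\}=i .
\]
Since $\cf(i)=\kappa\ne\sigma$, this supremum is attained. So there is $\xi<\sigma$ with $L^{E_\xi}_\delta=L$ and $i_\xi=i$. By $(\beta)$ we have $L\subseteq\beta[i]$. Hence, by Observation \ref{Dbeta}(b) and $(\alpha)$,
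\[
x^{E_\xi,h_\xi}_\delta=\bigcup_{\gamma\in L}\gamma[i]=\bigcup_{\gamma\in L}(\beta[i]\cap\gamma)=\beta[i].
\]
For the last equality note that $\beta[i]\subseteq\delta$: by $(\alpha)$ and continuity of the filtration this holds when $i$ is a limit point of $D$, and we may replace $D$ by the set of its limit points.]

By $(*)_1$ and $(*)_4$, the set $D\cap S^\nu_\kappa$ is covered by $\sigma$ members of $J$. So $S^\nu_\kappa\in J$ by assumptions (a) and (b), contradicting (c).
\end{proof}

\section{Upgrading to finite successors}

In this section $\kappa=\cf(\kappa)<\mu$.

\begin{definition}\label{good}
Let $\lambda=\mu^{+n}$, where $1\le n<\omega$.

1) A set $N\subseteq\lambda$ is \emph{$\kappa$-uniform} if $\mu\subseteq N$, $|N|=\mu$, and $\otp(N\cap\mu^{+k})$ has cofinality $\kappa$ for $k=1,\dots,n$.

2) Let $\bar N=\langle N_\delta:\delta\in S^\lambda_\kappa\rangle$ with $N_\delta\subseteq\delta$, and let $\gB$ be a $\mu$-algebra on $\lambda$. An ordinal $\delta\in S^\lambda_\kappa$ is \emph{$\gB$-good} for $\bar N$ if $N_\delta$ is $\kappa$-uniform, unbounded in $\delta$, and closed under $\gB$.

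3) $\bar N$ is a \emph{capturing sequence} on $\lambda$ if for every $\mu$-algebra $\gB$ on $\lambda$ some $\delta$ is $\gB$-good for $\bar N$.
\end{definition}

\begin{remark}\label{clubs}
Suppose that $E\subseteq\lambda$ is a club and that $\gB$ contains the function $\alpha\mapsto\min(E\setminus(\alpha+1))$. Then every $\gB$-good ordinal is a limit point of $E$, and so belongs to $E$.
\end{remark}

\begin{claim}\label{up}
Let $\nu=\mu^{+n}$, where $1\le n<\omega$. If there is a capturing sequence on $\nu$, then there is one on $\lambda=\nu^+$.
\end{claim}

\begin{proof}
We have $\kappa^+\le\mu<\nu$, so \S1 applies. Let $\bar N=\langle N_i:i\in S^\nu_\kappa\rangle$ be a capturing sequence on $\nu$. Let $J$ consist of those $Y\subseteq\nu$ for which there is a $\mu$-algebra $\gB$ on $\nu$ such that no member of $Y$ is $\gB$-good for $\bar N$.

A union of $\mu$ many $\mu$-algebras is a $\mu$-algebra, so $J$ is an ideal closed under unions of $\mu$ sets. It contains the nonstationary sets by Remark \ref{clubs}, and $S^\nu_\kappa\notin J$ because $\bar N$ is capturing. Let $\bar x$ be the candidate given by Claim \ref{main} for $J$.

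Let $\delta\in S^\lambda_\kappa$. If $x_\delta\cap\nu$ is an ordinal $i\in S^\nu_\kappa$, put
\[
N^*_\delta=\{\alpha\in x_\delta:\ \otp(\alpha[j])\in N_i\text{ for every }j\in N_i\}.
\]
Otherwise put $N^*_\delta=\emptyset$. We show that $\bar N^*=\langle N^*_\delta:\delta\in S^\lambda_\kappa\rangle$ is capturing.

Let $\gB$ be a $\mu$-algebra on $\lambda$. Choose $\beta\in S^\lambda_\nu$ above $\nu$, closed under $\gB$, with $Z(\bar x,\beta)\notin J$. Let $\gB^*$ be the $\mu$-algebra on $\beta$ which consists of the restrictions of the members of $\gB$ and of the following functions, where $\alpha<\beta$ and $j,\zeta<\nu$:
\begin{enumerate}
\item[(a)] $\alpha\mapsto\min\{\zeta:\pi_\beta(\zeta)=\alpha\}$;
\item[(b)] $j\mapsto\min(D_\beta\setminus(j+1))$;
\item[(c)] $j\mapsto\sup(\beta[j])+1$;
\item[(d)] $(\alpha,j)\mapsto\otp(\alpha[j])$;
\item[(e)] $(j,\zeta)\mapsto$ the $\alpha\in\beta[j]$ with $\otp(\beta[j]\cap\alpha)=\zeta$, if there is one.
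\end{enumerate}
Let $\gB'$ be the $\mu$-algebra on $\nu$ obtained from the terms of $\gB^*$ by restricting them to arguments in $\nu$ and replacing each value $\ge\nu$ by $0$. If $N\subseteq\nu$ is closed under $\gB'$, then $\cl_{\gB^*}(N)\cap\nu=N$.

As $Z(\bar x,\beta)\notin J$, some $i\in Z(\bar x,\beta)$ is $\gB'$-good for $\bar N$. Let
\[
P=\cl_{\gB^*}(N_i),\qquad \delta=\sup(\beta[i]).
\]
Then $P\cap\nu=N_i$, $\delta\in S^\lambda_\kappa$ and $x_\delta=\beta[i]$. By (b), the set $N_i\cap D_\beta$ is unbounded in $i$. So $i\in D_\beta$ and $x_\delta\cap\nu=i$.

By (a) we have $P\subseteq\beta[i]$, and by (c) the set $P$ is unbounded in $\delta$. Also $P$ is closed under $\gB$ and has cardinality $\mu$. Since $P\cap\nu=N_i$ is $\kappa$-uniform and $\cf(\delta)=\kappa$, the set $P$ is $\kappa$-uniform. So it remains to prove
\begin{enumerate}
\item[$(*)$] $P=N^*_\delta$.
\end{enumerate}
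[Why? If $\alpha\in P$ and $j\in N_i$, then $\otp(\alpha[j])\in P\cap\nu=N_i$ by (d). So $P\subseteq N^*_\delta$.

Conversely, let $\alpha\in N^*_\delta$. Since $\alpha\in\beta[i]$ and $N_i\cap D_\beta$ is unbounded in $i$, there is $j\in N_i\cap D_\beta$ with $\alpha\in\beta[j]$. By Observation \ref{Dbeta}(b) and the definition of $N^*_\delta$,
\[
\zeta:=\otp(\beta[j]\cap\alpha)=\otp(\alpha[j])\in N_i .
\]
The function in (e) maps $(j,\zeta)$ to $\alpha$. So $\alpha\in P$.]

Thus $\delta$ is $\gB$-good for $\bar N^*$.
\end{proof}

\begin{claim}\label{skinny}
For every $n$ with $1\le n<\omega$ there is a capturing sequence on $\mu^{+n}$.
\end{claim}

\begin{proof}
On $\mu^+$ take $N_\delta=\delta$. Every $\delta\in S^{\mu^+}_\kappa$ above $\mu$ which is closed under $\gB$ is $\gB$-good. Continue by induction, using Claim \ref{up}.
\end{proof}

\section{The elementary black box when $2^\mu\le\lambda$}

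In this section $\kappa=\cf(\kappa)<\mu$ and $\lambda=\mu^{+n}$, where $1\le n<\omega$.

For $0<\alpha<\lambda$ fix a function $g_\alpha$ from $|\alpha|$ onto $\alpha$. Let $\gB_0$ consist of the two functions
\[
(\alpha,\zeta)\mapsto g_\alpha(\zeta),\qquad(\alpha,\gamma)\mapsto\min\{\zeta:g_\alpha(\zeta)=\gamma\}.
\]
For finite $p\subseteq\lambda$ let $w(p)=\cl_{\gB_0}(\mu\cup p)$, a set of cardinality $\mu$. Uniformity is needed only for the following standard fact.

\begin{observation}\label{cover}
Let $N\subseteq\lambda$ be $\kappa$-uniform and closed under $\gB_0$. If $a\subseteq N$ and $|a|<\kappa$, then $a\subseteq w(p)$ for some finite $p\subseteq N$.
\end{observation}

\begin{proof}
We prove this for $a\subseteq N\cap\mu^{+k}$, by induction on $k\le n$. For $k=0$ take $p=\emptyset$. If $k>0$, by uniformity there is a nonzero $\alpha\in N\cap\mu^{+k}$ with $a\subseteq\alpha$. The least $g_\alpha$-preimages of the members of $a$ form a set $a'\subseteq N\cap\mu^{+(k-1)}$. If $a'\subseteq w(p')$, then $a\subseteq w(p'\cup\{\alpha\})$.
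\end{proof}

\begin{claim}\label{box}
If $2^\mu\le\lambda$ and $\kappa\ne\cf(\mu)$, then $\EBB(\lambda,\kappa,\mu)$ holds.
\end{claim}

\begin{proof}
Let $\tau$ be a vocabulary of cardinality $\le\mu$, and suppose that no sequence is as required in Definition \ref{ebb}.

Let $\bar N$ be a capturing sequence on $\lambda$, as given by Claim \ref{skinny}. Without loss of generality $|N_\delta|\le\mu$ for every $\delta$. Write $N_\delta$ as an increasing union $\bigcup_{j<\cf(\mu)}N_{\delta,j}$ of sets of cardinality $<\mu$.

Let $I=\cf(\mu)\times\mu$. By Hausdorff's formula, $\lambda^\mu=\lambda\cdot2^\mu=\lambda$. So we can list as
\[
\bar M^\alpha=\langle M^\alpha_{j,\zeta}:(j,\zeta)\in I\rangle\qquad(\alpha<\lambda)
\]
all the $I$-sequences of $\tau$-models whose universes are subsets of $\lambda$ of cardinality $\le\mu$.

\underline{Stage A}: Choosing counterexamples.

Fix $j<\cf(\mu)$. By induction on $\zeta<\mu$ we choose a $\tau$-model $M^*_{j,\zeta}$ with universe $\lambda$ and a club $E_{j,\zeta}\subseteq\lambda$. At step $\zeta$, for $\delta\in S^\lambda_\kappa$, let
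\[
B_{\delta,j,\zeta}=\{\alpha\in N_{\delta,j}:M^\alpha_{j,\varepsilon}\prec M^*_{j,\varepsilon}\text{ for all }\varepsilon<\zeta\}.
\]
Call $\langle\alpha_l:l<\kappa\rangle$ a \emph{$(\delta,j,\zeta)$-chain} if:
\begin{enumerate}
\item[(a)] each $\alpha_l$ belongs to $B_{\delta,j,\zeta}$;
\item[(b)] $M^{\alpha_l}_{j,\zeta}$ is a submodel of $M^{\alpha_{l'}}_{j,\zeta}$ whenever $l<l'<\kappa$;
\item[(c)] the universe of $\bigcup_{l<\kappa}M^{\alpha_l}_{j,\zeta}$ is an unbounded subset of $\delta$.
\end{enumerate}
If there is such a chain, choose one and let $K_{\delta,j,\zeta}$ be the union in (c). Otherwise let $K_{\delta,j,\zeta}$ be any $\tau$-model with universe $e_\delta$.

The sequence $\langle K_{\delta,j,\zeta}:\delta\in S^\lambda_\kappa\rangle$ satisfies clause (a) of Definition \ref{ebb}, so it fails clause (b). Hence we can choose $M^*_{j,\zeta}$ and $E_{j,\zeta}$ such that
\begin{enumerate}
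\item[$(*)_1$] $K_{\delta,j,\zeta}\not\prec M^*_{j,\zeta}$ for every $\delta\in E_{j,\zeta}\cap S^\lambda_\kappa$.
\end{enumerate}

\underline{Stage B}: Treating all the counterexamples together.

Call $\alpha<\lambda$ \emph{true} if $M^\alpha_{j,\zeta}\prec M^*_{j,\zeta}$ for every $(j,\zeta)\in I$. By the L\"owenheim--Skolem theorem, applied for each $(j,\zeta)$ separately, for every finite $p\subseteq\lambda$ there is a true ordinal $F(p)$ such that
\begin{enumerate}
\item[$(*)_2$] for all $(j,\zeta)\in I$, the universe of $M^{F(p)}_{j,\zeta}$ includes $w(p)$, and it includes the universe of $M^\alpha_{j,\zeta}$ for every true $\alpha\in w(p)$.
\end{enumerate}
Let $E\subseteq\bigcap_{(j,\zeta)\in I}E_{j,\zeta}$ be a club such that if $\alpha<\delta\in E$, then the universes of all the models in $\bar M^\alpha$ are included in $\delta$. Since $\bar N$ is capturing, by Remark \ref{clubs} there is $\delta\in E\cap S^\lambda_\kappa$ such that $N_\delta$ is $\kappa$-uniform, unbounded in $\delta$, and closed under $\gB_0$ and $F$.

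Let $\langle\gamma_l:l<\kappa\rangle$ be an increasing sequence in $N_\delta$ with limit $\delta$. By induction on $l<\kappa$ we choose a true $\alpha_l\in N_\delta$. Given $\langle\alpha_{l'}:l'<l\rangle$, Observation \ref{cover} provides a finite $p_l\subseteq N_\delta$ with
\[
\{\gamma_l\}\cup\{\alpha_{l'}:l'<l\}\subseteq w(p_l).
\]
Let $\alpha_l=F(p_l)$. By $(*)_2$ and the choice of $E$,
\begin{enumerate}
\item[$(*)_3$] for every $(j,\zeta)\in I$, the sequence $\langle M^{\alpha_l}_{j,\zeta}:l<\kappa\rangle$ is an increasing chain of elementary submodels of $M^*_{j,\zeta}$, and the universe of its $l$-th member contains $\gamma_l$ and is included in $\delta$.
\end{enumerate}

\underline{Stage C}: The contradiction.

Since $\kappa$ is regular and $\kappa\ne\cf(\mu)$, there is $j<\cf(\mu)$ such that $u=\{l<\kappa:\alpha_l\in N_{\delta,j}\}$ is unbounded in $\kappa$. A true member of $N_{\delta,j}$ belongs to $B_{\delta,j,\zeta}$ for every $\zeta$. So by $(*)_3$, for every $\zeta<\mu$ the sequence $\langle\alpha_l:l\in u\rangle$, reindexed by $\kappa$, is a $(\delta,j,\zeta)$-chain. Hence each $K_{\delta,j,\zeta}$ is the union of an increasing chain of models $M^\alpha_{j,\zeta}$ with $\alpha\in B_{\delta,j,\zeta}$.

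The sets $B_{\delta,j,\zeta}$, for $\zeta<\mu$, form a decreasing sequence of subsets of $N_{\delta,j}$, and $|N_{\delta,j}|<\mu$. So for some $\zeta<\mu$ we have $B_{\delta,j,\zeta}=B_{\delta,j,\zeta+1}$. This means that $M^\alpha_{j,\zeta}\prec M^*_{j,\zeta}$ for every $\alpha\in B_{\delta,j,\zeta}$. Therefore $K_{\delta,j,\zeta}$ is the union of an increasing chain of elementary submodels of $M^*_{j,\zeta}$, and so $K_{\delta,j,\zeta}\prec M^*_{j,\zeta}$. As $\delta\in E_{j,\zeta}$, this contradicts $(*)_1$.
\end{proof}

\section{Limitations}

\begin{claim}\label{nec}
If $\EBB(\lambda,\kappa,\chi)$ holds, then $\lambda^\chi=\lambda$. In particular $2^\chi\le\lambda$.
\end{claim}

\begin{proof}
Let $\tau$ consist of $\chi$ constant symbols. Each function from $\chi$ to $\lambda$ interprets them in a model with universe $\lambda$, and hence in one of the $\lambda$ models $M_\delta$.
\end{proof}

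So the elementary version is impossible at $\lambda=\theta^+$ whenever $\theta^{\aleph_0}>\theta^+$. It can also fail at $\lambda=2^\mu$, which is a case of the main claim of \cite{Sh:775}. Woodin showed, from large cardinals, that $\diamondsuit_\lambda$ can fail for a strongly inaccessible $\lambda$; see \cite{BGH} and \cite{Go}. Standard arguments transfer this failure to a power of two.

\begin{claim}\label{woodin}
Assume that $\lambda$ is strongly inaccessible, $\diamondsuit_\lambda$ fails, and $\mu<\lambda$ is regular. After adding $\lambda$ Cohen subsets of $\mu$, the cardinal $\lambda=2^\mu$ is regular and $\clubsuit(\lambda)$ fails. Hence $\EBB(\lambda,\kappa,\chi)$ fails for all $\kappa$ and $\chi$.
\end{claim}

\begin{proof}
Let $\rho=2^{<\mu}$. The forcing has cardinality $\lambda$ and satisfies the $\rho^+$-c.c. So in the extension $\lambda$ is regular and $2^\mu=2^{<\lambda}=\lambda$.

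Suppose that $\langle L_\delta:\delta<\lambda\text{ limit}\rangle$ witnesses $\clubsuit(\lambda)$ there. List the bounded subsets of $\lambda$ as $\langle Y_\alpha:\alpha<\lambda\rangle$, each appearing $\lambda$ times, and let $A_\delta=\bigcup_{\alpha\in L_\delta}Y_\alpha$. Given $X\subseteq\lambda$, choose increasing sequences of ordinals $\gamma_\zeta\le\alpha_\zeta<\gamma_{\zeta+1}$, for $\zeta<\lambda$, with $Y_{\alpha_\zeta}=X\cap\gamma_\zeta$. Whenever $L_\delta\subseteq\{\alpha_\zeta:\zeta<\lambda\}$ we have $A_\delta=X\cap\delta$. So the $A_\delta$ form a diamond sequence.

In the ground model, fix a name for this sequence and a condition $p$ forcing that it is a diamond sequence. Let $\mathcal A_\delta$ be the set of $Y\subseteq\delta$ such that some extension of $p$ forces $A_\delta=\check Y$. Then $|\mathcal A_\delta|\le\rho$, and for each $X\subseteq\lambda$ we have $X\cap\delta\in\mathcal A_\delta$ for stationarily many $\delta$. Kunen's argument \cite[II.7.14]{Ku}, with $(\rho,\lambda)$ in place of $(\omega,\omega_1)$, turns such a sequence into a $\diamondsuit_\lambda$-sequence. This is a contradiction.

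The last sentence holds because $\EBB(\lambda,\kappa,\chi)$ implies $\clubsuit(S^\lambda_\kappa)$, as in the proof of Conclusion \ref{C}(1).
\end{proof}

\begin{question}
1) Does ZFC prove $\EBB(\lambda,\aleph_0,\aleph_0)$, or just $\clubsuit(\lambda)$, for some $\lambda$?

2) Does $\lambda=2^\mu=\mu^{+\omega+1}$, for regular $\mu>\aleph_1$, imply $\clubsuit(\lambda)$? This is the first gap not covered by Theorem \ref{A}.

3) Does Theorem \ref{B} hold for $\kappa=\mu=\aleph_0$ and $\lambda=\aleph_2$? The proof of Claim \ref{main} needs a regular $\sigma<\nu$ different from $\kappa$.
\end{question}

\section{Glossary}

\S0 \underline{Introduction}:
\begin{itemize}
\item Definition \ref{ebb}: The principle $\EBB(\lambda,\kappa,\chi)$.
\item Theorem \ref{A}, Conclusion \ref{C}: The elementary black box and $\clubsuit$ from a finite gap.
\item Theorem \ref{B}: Stationary sets on which the supremum is one-to-one.
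\end{itemize}

\S1 \underline{A weak square at the critical cofinality}:
\begin{itemize}
\item Notation \ref{fil}, Observation \ref{Dbeta}: The filtrations $\alpha[i]$ and the clubs $D_\beta$.
\item Definition \ref{cand}, Claim \ref{main}: Candidates, and the existence of one with $Z(\bar x,\beta)\notin J$.
\end{itemize}

\S2 \underline{Upgrading to finite successors}:
\begin{itemize}
\item Definition \ref{good}: Uniform sets, good ordinals and capturing sequences.
\item Claims \ref{up}, \ref{skinny}: From $\nu$ to $\nu^+$, and so to every $\mu^{+n}$.
\end{itemize}

\S3 \underline{The elementary black box when $2^\mu\le\lambda$}:
\begin{itemize}
\item Observation \ref{cover}, Claim \ref{box}: From capturing to prediction.
\end{itemize}

\S4 \underline{Limitations}:
\begin{itemize}
\item Claims \ref{nec}, \ref{woodin}: A necessary condition, and a consistent failure at $2^\mu$.
\end{itemize}

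\end{document}
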